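# The regularity conjecture for Euler elements, and local nets on non-compactly causal symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two existence problems for nets in algebraic quantum field theory on homogeneous spaces. First, we prove the Regularity Conjecture, the converse of the Morinelli–Neeb Euler Element Theorem, for all connected Lie groups and all antiunitary representations. Hence each such representation carries a net with the Reeh–Schlieder and Bisognano–Wichmann properties. Second, we prove that an irreducible non-compactly causal symmetric space carries a non-trivial net that also satisfies locality if and only if it is de Sitter space.

## 1. Introduction

Morinelli, Neeb and Ólafsson [MNÓ23, §1] ask to what extent the Haag–Kastler axioms can be realized for a given symmetry group, in particular on causal symmetric spaces. We use the standard formulation in terms of real subspaces.

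A closed real subspace $V$ of a complex Hilbert space $\mathcal H$ is *cyclic* if $V+iV$ is dense, and *standard* if also $V\cap iV=0$. A standard subspace has modular objects $J_V,\Delta_V$ with $V=\mathrm{Fix}(J_V\Delta_V^{1/2})$. We call $t\mapsto\Delta_V^{-it/2\pi}$ its *modular group*. We write $V'=\{\xi:\operatorname{Im}\langle\xi,V\rangle=0\}$.

Let $G$ be a connected Lie group, $U$ a continuous unitary representation of $G$, and $M$ a homogeneous $G$-space. A *net* assigns a closed real subspace $\mathsf H(\mathcal O)$ to each open $\mathcal O\subseteq M$. The axioms are:

- **(Iso)** $\mathcal O_1\subseteq\mathcal O_2$ implies $\mathsf H(\mathcal O_1)\subseteq\mathsf H(\mathcal O_2)$.
- **(Cov)** $U(g)\mathsf H(\mathcal O)=\mathsf H(g\mathcal O)$.
- **(RS)** $\mathsf H(\mathcal O)$ is cyclic if $\mathcal O\ne\emptyset$.
- **(BW)** For some open $W\neq\emptyset$ and some $k\in\mathfrak g$, the space $\mathsf H(W)$ is standard with modular group $U(\exp tk)$.
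- **(L)** (for causal $M$) If no causal curve joins $\mathcal O_1$ and $\mathcal O_2$, then $\mathsf H(\mathcal O_1)\subseteq\mathsf H(\mathcal O_2)'$.

The net is *non-trivial* if $\Delta_{\mathsf H(W)}\ne1$. A net of von Neumann algebras with invariant vacuum $\Omega$, as in [MNÓ23], gives a net $\mathsf H(\mathcal O)=\overline{\mathcal M(\mathcal O)_{\rm sa}\Omega}$ with the corresponding properties. Second quantization goes in the other direction [EO73].

An element $h\in\mathfrak g$ is an *Euler element* if $\operatorname{ad}h\ne0$ and $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, where $\mathfrak g_j=\ker(\operatorname{ad}h-j)$. Put $\tau_h=e^{\pi i\operatorname{ad}h}$. An *antiunitary representation* of $(G,h)$ is a unitary representation $U$ together with a conjugation $J$ such that
$$JU(\exp x)J=U(\exp\tau_hx)\qquad(x\in\mathfrak g).\tag{1}$$
It determines the standard subspace $V$ with conjugation $J$ and modular group $U(\exp th)$. For $N\subseteq G$ put
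$$V_N=\bigcap_{g\in N}U(g)V .$$

### Previous results

Morinelli and Neeb [MN24] proved that cyclicity of $V_N$ for an identity neighbourhood $N$ forces the modular generator to be an Euler element, and forces (1). The *Regularity Conjecture* ([BN25, Conj. 6.1], [Ne25, Conj. 5.15]) asserts the converse. It was known in these cases:

- for reductive groups [FNÓ23, MN24, Si24], using the Krötz–Stanton extension theorem [KS04];
- under positive spectrum conditions and certain other structural conditions [MN24];
- for the four-dimensional split oscillator group [BN25].

Beltiţă and Neeb [BN25] showed that regularity is equivalent to the existence of a net on $G$ satisfying the first four axioms.

On non-compactly causal symmetric spaces, Frahm, Neeb and Ólafsson constructed nets satisfying the first four axioms and left (L) open [FNÓ23, §4.3]. Local nets on de Sitter space are classical [BM96, BGL02]. Locality for abstract wedges is studied in [MNÓ26].

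### New results

**Theorem A (Regularity Conjecture).** *Let $G$ be a connected Lie group and $h\in\mathfrak g$ an Euler element. There is an identity neighbourhood $N$, depending only on $(G,h)$, such that $V_N$ is standard for every antiunitary representation of $(G,h)$.*

**Corollary B.** *For every such $(G,h)$ there is a left-invariant field of Lorentzian cones on $G$ with the following property. Let $W$ be the identity component of the region where the flow of $h$ is future timelike. Then every antiunitary representation carries a net on $G$ satisfying (Iso), (Cov), (RS) and $\mathsf H(W)=V$.*

Thus the necessary conditions of [MN24] are also sufficient. Adding locality changes the answer completely.

**Theorem C.** *An irreducible non-compactly causal symmetric space $M=G/H$ carries a non-trivial net satisfying (Iso), (Cov), (RS), (BW) and (L) if and only if $M$ is de Sitter space $\mathrm{dS}^d$ for some $d\ge2$. The same holds for nets of von Neumann algebras.*

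Theorem C assumes nothing about $U$, $W$ or $k$, and it holds for every choice of the invariant cone. In particular, the non-trivial nets of [FNÓ23] violate (L) on every space other than de Sitter space. Compactly causal spaces and weaker forms of locality are not treated here.

As in [FNÓ23, BN25], we obtain vectors of $V_N$ as boundary values of holomorphic maps. The main new ingredient is an invariant Stein domain, for an arbitrary Lie group, that contains the strips $\{\exp(zh)g:0<\operatorname{Im}z<\pi\}$ for all $g$ near $e$ (§3). Then $L^2$-estimates replace representation theory (§§4–5). Theorem C is proved independently in §6.

## 2. Facts on standard subspaces

Let $\mathcal S=\{z\in\mathbb C:0<\operatorname{Im}z<\pi\}$, and let $V$ be standard.

**(S1)** A vector $\xi$ lies in $V$ if and only if its orbit under the modular group extends to a continuous map on $\overline{\mathcal S}$, holomorphic on $\mathcal S$, with value $J_V\xi$ at $\pi i$ [NØÓ21, Prop. 2.1].

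**(S2)** $V'$ is standard with $\Delta_{V'}=\Delta_V^{-1}$. A closed cyclic real subspace of $V$ that is invariant under the modular group equals $V$ [Lo08].

**(S3)** (Euler Element Theorem [MN24, Thm. 3.1].) Suppose that $\ker U$ is discrete, that $V$ has modular group $U(\exp tk)$ with $k$ non-central, and that $V_N$ is cyclic for some identity neighbourhood $N$. Then $k$ is an Euler element and $J_V$ satisfies (1) with $h=k$.

## 3. An invariant Stein domain

### 3.1. Setup

Let $G'=\mathbb R^4\rtimes\mathbb R$, where the generator $h'$ of $\mathbb R$ acts by $\mathrm{diag}(1,1,-1,-1)$. Pull $U$ back along the open homomorphism $\widetilde G\times G'\to G$, and replace $h$ by $(h,h')$. This preserves (1) and does not change $V$. So in proving Theorem A we may assume:

- $G$ is simply connected;
- $\dim\mathfrak g_{\pm1}\ge2$;
- $\mathfrak g=\mathfrak m\oplus\mathbb Rh$ for an ideal $\mathfrak m\supseteq\mathfrak g_{\pm1}$.

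Let $n=\dim\mathfrak g$. Fix an inner product for which $\mathfrak g_1$, $\mathfrak g_{-1}$, $\mathfrak m\cap\mathfrak g_0$ and $\mathbb Rh$ are orthogonal and $|h|=1$. On $\mathfrak g_{\mathbb C}$ it gives a Hermitian norm $|\cdot|$ and a complex quadratic form $q$. The operators $R_t=e^{it\operatorname{ad}h}$, $t\in\mathbb R$, are unitary. We write $a_{\pm1}$ for the components of $a$ in $(\mathfrak g_{\pm1})_{\mathbb C}$.

Let $\iota:G\to G_{\mathbb C}$ be the homomorphism into the simply connected group with Lie algebra $\mathfrak g_{\mathbb C}$. For small $\varepsilon_0>0$, the map
$$\Pi:X=G\times\{y\in\mathfrak m:|y|<2\varepsilon_0\}\times\mathbb R\to G_{\mathbb C},\qquad \Pi(g,y,t)=\iota(g)\exp(iy)\exp(ith),$$
is a local diffeomorphism. Indeed, this holds near $(e,0,0)$, and $\Pi$ is equivariant for left translations by $G$ and for shifts of $t$. We give $X$ the complex structure pulled back by $\Pi$. Then $G\times\mathbb R$ acts on $X$ by biholomorphic maps.

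For $w\in X$ and small $a\in\mathfrak g_{\mathbb C}$, let $w\exp a$ be the endpoint of the lift, starting at $w$, of the path $s\mapsto\Pi(w)\exp(sa)$, $0\le s\le1$. Then $a\mapsto w\exp a$ is a holomorphic chart centred at $w$. Put
$$B(w,\delta)=\{w\exp a:|a|<\delta\}.$$
The action of $G$ preserves these charts, and shifts of $t$ change them by a unitary $R_t$. The set $\{|y|\le\varepsilon_0\}$ is compact modulo $G\times\mathbb R$. So at all its points the charts are defined for $|a|<2\delta_0$, with a fixed $\delta_0>0$, and $(y,t)$ is uniformly Lipschitz in $a$ for $|a|\le\delta_0$. Since $\mathfrak m$ is an ideal,
$$t\bigl(w\exp(a+ch)\bigr)=t(w)+\operatorname{Im}c\qquad(a\in\mathfrak m_{\mathbb C},\ c\in\mathbb C).\tag{2}$$

Let $Z_a\phi(w)=\partial_\zeta\phi(w\exp\zeta a)|_{\zeta=0}$. These are holomorphic vector fields, so the Levi form of $\phi$ is $\operatorname{Lev}\phi(a)=Z_a\overline{Z_a}\phi$. We abbreviate plurisubharmonic to psh.

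We will choose $\varepsilon\le\varepsilon_0$ small, and then $r\le\varepsilon$ small with $r\pi^2\le2\varepsilon^2$. Put
$$Y=\{(g,y,t):|y|\le\varepsilon,\ |y_{\pm1}|\le2r\},\qquad \rho=|y|^2+r(t-\pi/2)^2 .$$

**Lemma 1.** *For small $\varepsilon$, and then small $r$, we have $\operatorname{Lev}\rho(a)\ge\frac r4|a|^2$ on $Y$ for all $a\in\mathfrak g_{\mathbb C}$.*

*Proof.* Let $a\in\mathfrak m_{\mathbb C}$. At $w=(e,0,0)$ we have $y(w\exp\zeta a)=\operatorname{Im}(\zeta a)+O(|\zeta|^2)$, so $\operatorname{Lev}|y|^2(a)=\frac12|a|^2$. By continuity and invariance, $\operatorname{Lev}|y|^2(a)\ge\frac14|a|^2$ on $\{|y|\le\varepsilon\}$ if $\varepsilon$ is small.

For real $s,s'$,
$$(g,y,t)\exp((s+is')h)=(g\exp sh,\ e^{-s\operatorname{ad}h}y,\ t+s').$$
Hence $Z_h|y|^2=|y_{-1}|^2-|y_1|^2$ and $Z_h\overline{Z_h}|y|^2=|y_{-1}|^2+|y_1|^2\ge0$. The first identity gives $|\overline{Z_a}Z_h|y|^2|\le\frac12C_0r|a|$ on $Y$, with $C_0$ independent of $r$. Using (2), we obtain
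$$\operatorname{Lev}\rho(a+ch)\ge\tfrac14|a|^2-C_0r|a||c|+\tfrac r2|c|^2\ge(\tfrac14-C_0^2r)|a|^2+\tfrac r4|c|^2 .\qquad\blacksquare$$

### 3.2. Two barriers

The subalgebra $(\mathfrak g_0+\mathfrak g_{-1})_{\mathbb C}$ is complementary to $(\mathfrak g_1)_{\mathbb C}$. For small $x\in(\mathfrak g_1)_{\mathbb C}$ and $\gamma\in G_{\mathbb C}$ near $e$, define $x\star\gamma\in(\mathfrak g_1)_{\mathbb C}$ by the local factorization
$$\exp(x)\,\gamma=\exp(p)\exp(x\star\gamma),\qquad p\in(\mathfrak g_0+\mathfrak g_{-1})_{\mathbb C}.$$
This is a holomorphic local right action, and elements $\iota(g)$ with $g$ near $e$ preserve the real subspace $\mathfrak g_1$. For small $x,a,\zeta$ and all real $t$,
$$x\star\exp\zeta h=e^{-\zeta}x,\qquad x\star\exp(R_ta)=e^{it}\bigl((e^{-it}x)\star\exp a\bigr).\tag{3}$$
The second identity follows by applying the automorphism $R_t$ to the factorization.

The map $(x,a)\mapsto x\star\exp a-x-a_1$ vanishes when $x=a_1=0$, and its differential at the origin is zero. Therefore
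$$|x\star\exp a-x-a_1|\le C(|x|+|a_1|)(|x|+|a|).\tag{4}$$

For $(g,y,t)\in Y$ and real $x\in\mathfrak g_1$ with $|x|\le4r$, put
$$Q(x,y,t)=r^{-2}q(x\star\exp iy)-e^{2it},\qquad \mu_+(g,y,t)=\min_{x\in\mathfrak g_1,\ |x|\le4r}|Q(x,y,t)| .$$
Define $\mu_-$ in the same way with $(h,t)$ replaced by $(-h,-t)$. Both are Lipschitz functions of $(y,t)$.

By (4), $Q$ differs from $r^{-2}q(x+iy_1)-e^{2it}$ by $O(\varepsilon)$, uniformly in $r\le\varepsilon$. We take $\varepsilon$ so small that
$$\bigl|Q(x,y,t)-r^{-2}q(x+iy_1)\bigr|\le2 .\tag{5}$$
Now fix $\varepsilon$ and $r$.

**Lemma 2.**

1. *$\mu_\pm\le6$, and $\mu_\pm=0$ where $|y_{\pm1}|=2r$.*
2. *$-\log\mu_\pm$ is psh on $Y^\circ\cap\{\mu_\pm>0\}$.*
3. *There is $\delta_1>0$ such that, for all $t\in\mathbb R$ and $b\in\mathfrak g$ with $|b|<\delta_1$, the point $(e,0,t)\exp b$ has the form $(g,y,t)$ with $|y|\le r/2$, and $\mu_\pm\ge\frac14|\sin t|$ at this point.*

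*Proof.* By symmetry it suffices to treat $\mu_+$.

(1) By (5), $|Q|\le6$ at $x=0$, while $|Q|\ge10$ for $|x|=4r$. Thus $\mu_+\le6$, and the minimum is attained at some $x$ with $|x|<4r$.

Suppose $|y_1|=2r$. Choose orthonormal $e_1,e_2\in\mathfrak g_1$ with $y_1=2re_1$. Let $x=r(\alpha e_1+\beta e_2)$ with $|\alpha|\le1$ and $0\le\beta\le3$. Then
$$r^{-2}q(x+iy_1)=\alpha^2+\beta^2-4+4i\alpha .$$
By (5), $\pm\operatorname{Im}Q>0$ for $\alpha=\pm1$. Also $\operatorname{Re}Q<0$ for $\beta=0$ and $\operatorname{Re}Q>0$ for $\beta=3$. By the Poincaré–Miranda theorem, $Q$ has a zero in this rectangle.

(2) By $G$-invariance it suffices to work near a point $w^0=(e,y^0,t^0)$. Let $x^0$ be a minimizer there, so that $|x^0|<4r$. The function
$$\phi(w)=r^{-2}q\Bigl(x^0\star\bigl(\Pi(w)\exp(-it^0h)\bigr)\Bigr)-e^{2it^0}$$
is holomorphic near $w^0$. By (3),
$$\phi(g,y,t)=e^{-2i(t-t^0)}\,Q(x^0\star\iota(g),y,t).$$
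For $g$ near $e$, the vector $x^0\star\iota(g)$ is real and has norm less than $4r$. Hence $|\phi|\ge\mu_+$ near $w^0$, with equality at $w^0$.

So the continuous function $-\log\mu_+$ is touched from below at each point by a pluriharmonic function. It therefore has the local sub-mean-value property on complex lines, and is psh.

(3) By (2) and shift equivariance, the point is $(g,y,t)$ with $\iota(g)\exp(iy)=\exp(R_tb)$. As $b\to0$, we have $(g,y)\to(e,0)$ uniformly in $t$.

Let $x\in\mathfrak g_1$ with $|x|\le4r$. For small $b$ we can write $x\star\iota(g)^{-1}=r\lambda u$, with a real unit vector $u$ and $0\le\lambda\le5$. By (3),
$$|Q(x,y,t)|=|P(\lambda e^{-it})|,\qquad\text{where } P(\zeta)=r^{-2}q\bigl((r\zeta u)\star\exp b\bigr)-1 .$$
Write $P(\zeta)=\zeta^2-1+\theta(\zeta)$. If $\delta_1$ is small, then $|\theta|,|\theta'|\le\frac14$ on $|\zeta|\le5$, uniformly in $u$ and $b$. Because $b$ is real, $\theta$ is real on the real axis. Therefore $|\operatorname{Im}\theta(\zeta)|\le\frac14|\operatorname{Im}\zeta|$.

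Let $\zeta=\lambda e^{-it}$. If $|\zeta^2-1|\ge\frac12$, then $|P(\zeta)|\ge\frac14$. Otherwise $\lambda\ge|\operatorname{Re}\zeta|>1/\sqrt2$, and
$$|\operatorname{Im}P(\zeta)|\ge(\sqrt2-\tfrac14)\lambda|\sin t|\ge\tfrac14|\sin t| .\qquad\blacksquare$$

### 3.3. The domain

Define the $G$-invariant open set
$$\Xi=\{w\in Y^\circ:\ 0<t<\pi,\ \ \rho<\varepsilon^2,\ \ \mu_+>0,\ \ \mu_->0\}.$$
For $z=s+it$ put $w_z=(\exp sh,0,t)$, so that $\Pi(w_z)=\exp zh$.

We also need a weight on $G$. Let $d_0$ be a left-invariant Riemannian distance to $e$, and put $d(g)=\int_G d_0(gg')\chi_0(g')\,dg'$. Here $dg'$ is left Haar measure and $\chi_0\in C_c^\infty(G)$ is non-negative with integral one.

Since $|d_0(gg')-d_0(g)|\le d_0(g')$, the difference $d-d_0$ is bounded. For the same reason, the left-invariant derivatives of $d$ of orders one and two are bounded: they replace $\chi_0$ by test functions of integral zero. We regard $d$ as a function on $X$. Its Levi form is then bounded on $Y$.

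**Proposition 3.** *$\Xi$ is a Stein manifold. There is $c\in(0,\delta_0]$ such that*
$$B(w_z\exp b,\ c\sin\operatorname{Im}z)\subseteq\Xi\qquad(z\in\mathcal S,\ b\in\mathfrak g,\ |b|<\delta_1).$$

*Proof.* By (2) and Lemmas 1 and 2, each term of
$$\Psi=-\log\mu_+-\log\mu_--\log\sin t-\log(\varepsilon^2-\rho)$$
is continuous, psh and bounded below on $\Xi$. By Lemma 2(1), the sublevel sets of $\Psi$ in $\Xi$ are compact modulo $G$. So for large $\ell$, the function $\Psi+d+\ell\rho$ is a continuous strictly psh exhaustion of $\Xi$. A complex manifold with such an exhaustion is Stein [Na62].

At $w_z\exp b$, Lemma 2(3) gives $t=\operatorname{Im}z$, $|y|\le r/2$, $\rho\le\frac34\varepsilon^2$ and $\mu_\pm\ge\frac14\sin t$. The inclusion follows because all these functions are uniformly Lipschitz in our charts. $\blacksquare$

## 4. Integrable holomorphic functions

Let $d_Rg$ be a right Haar measure and let $d\nu=d_Rg\,dy\,dt$. Let $\mathcal A$ be the space of holomorphic functions in $L^1(\Xi,\nu)$.

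Suppose $u$ is smooth on $\Xi$ and $B(w,\delta)\subseteq\Xi$, with $\delta\le\delta_0$. Averaging the Cauchy–Pompeiu formula over the complex lines through the centre of the chart gives
$$|u(w)|\le C\delta^{-2n}\int_{|a|<\delta}|u(w\exp a)|\,da+C\delta\sup_{B(w,\delta)}|\bar\partial u| .\tag{6}$$
Apply this at $gw$ and integrate over $G$. The result is
$$\int_G|u(gw)|\,d_Rg\le C\delta^{-2n}\int_{G\cdot B(w,\delta)}|u|\,d\nu+C\delta\int_G\sup_{gB(w,\delta)}|\bar\partial u|\,d_Rg .\tag{7}$$
To obtain the first term, note that $\int_G|u(gw')|\,d_Rg$ depends only on the coordinates $(y,t)$ of $w'$. We may assume $w=(e,y,t)$. Then $B(w,\delta)$ lies in a fixed compact subset of $X$, on which $da$ is comparable to $d\nu$.

Put $w_*=w_{\pi i/2}$. The next argument adapts a method of Hörmander and Wermer [HW68].

**Proposition 4.** *There are $F_\ell\in\mathcal A$ such that $\int_GF_\ell(gw_*)\psi(g)\,d_Rg\to\psi(e)$ as $\ell\to\infty$, for every bounded continuous function $\psi$ on $G$.*

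*Proof.* Let $\Theta$ be the pull-back to $\Xi$ of a left-invariant holomorphic volume form on $G_{\mathbb C}$, and let $d\omega=|\Theta|^2$. On $\Xi$ this measure is comparable to $dg\,dy\,dt$. Volumes of balls in $G$ and the modular function of $G$ grow at most exponentially. So for some $A>0$, the Cauchy–Schwarz inequality gives
$$\int_\Xi|u|\,d\nu\le C\Bigl(\int_\Xi|u|^2e^{Ad}\,d\omega\Bigr)^{1/2}\tag{8}$$
for all measurable $u$.

For large $\ell$, the weight $\phi_\ell=\ell\rho-Ad$ satisfies $\operatorname{Lev}\phi_\ell(a)\ge|a|^2$. We use Hörmander's theorem on the Stein manifold $\Xi$ in the following form. For every $E\in C_c^\infty(\Xi)$ there is a smooth $u$ with $\bar\partial u=\bar\partial E$ and
$$\int_\Xi|u|^2e^{-\phi_\ell}d\omega\le C\int_\Xi|\bar\partial E|^2e^{-\phi_\ell}d\omega,\tag{9}$$
with $C$ independent of $\ell$ and $E$. This is [De, Ch. VIII, Thm. 6.1], applied to the $(n,1)$-form $\bar\partial E\wedge\Theta$ and the Kähler metric $i\partial\bar\partial\phi_\ell$.

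Near $w_*$, define holomorphic coordinates $\zeta\in\mathfrak g_{\mathbb C}$ by $\Pi(w)=\exp(\zeta)\Pi(w_*)$. The point $\exp(x)w_*$, for small $x\in\mathfrak g$, has coordinate $x$. So $\operatorname{Im}\zeta$ vanishes where $y=0$ and $t=\pi/2$. Hence $\rho\ge4\kappa|\operatorname{Im}\zeta|^2$ near $w_*$, for some $\kappa>0$.

Choose a cutoff $0\le\chi\le1$ supported in this neighbourhood and equal to one near $w_*$. Put $E_\ell=\chi e^{-\ell\kappa q(\zeta)}$. On the support of $\chi$,
$$|e^{-\ell\kappa q(\zeta)}|^2e^{-\ell\rho}\le e^{-2\ell\kappa|\zeta|^2}.$$
Since $\bar\partial\chi$ vanishes near $\zeta=0$, there is $\gamma>0$ with $|\bar\partial E_\ell|^2e^{-\ell\rho}\le Ce^{-4\gamma\ell}$. By (9) and (8), there are $u_\ell$ with
$$\bar\partial u_\ell=\bar\partial E_\ell,\qquad\int_\Xi|u_\ell|e^{-\ell\rho/2}\,d\nu\le Ce^{-2\gamma\ell}.$$
As $\rho$ is bounded on $\Xi$, we have $E_\ell-u_\ell\in\mathcal A$.

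Fix $\delta\le\delta_0$ such that $B(w_*,\delta)\subseteq\Xi\cap\{\rho<2\gamma\}$. On $\{\rho<2\gamma\}$, both $\int|u_\ell|\,d\nu$ and $\sup|\bar\partial u_\ell|$ are $O(e^{-\gamma\ell})$. Moreover $\bar\partial u_\ell$ is supported in a fixed compact set. So (7) yields
$$\int_G|u_\ell(gw_*)|\,d_Rg=O(e^{-\gamma\ell}).$$

On the other hand, $g\mapsto E_\ell(gw_*)$ is a non-negative truncated Gaussian concentrating at $e$. Its integral $c_\ell$ is comparable to $\ell^{-n/2}$. The functions $F_\ell=(E_\ell-u_\ell)/c_\ell$ therefore have the required property. $\blacksquare$

## 5. Proofs of Theorem A and Corollary B

Let $(U,J)$ be an antiunitary representation, and let $\partial U(x)$ denote the generator of $U(\exp tx)$. Shrink $\delta_1$ so that $\exp$ maps $\{b\in\mathfrak g:|b|<\delta_1\}$ diffeomorphically onto an open set $N_0\subseteq G$. Write $D_x\varphi(g)=\frac d{ds}\varphi(\exp(sx)g)|_{s=0}$.

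**Step 1: holomorphic families of vectors.** Let $\mathcal F$ be the complex vector space of smooth maps $f:\mathcal S\times N_0\to\mathcal H$ that are holomorphic in $z$ and satisfy:

- **(F1)** $f(z+s,g)=U(\exp sh)f(z,g)$ for $s\in\mathbb R$.
- **(F2)** For $x\in\mathfrak g_j$, the vector $f(z,g)$ lies in the domain of $\partial U(x)$, and $D_xf(z,g)=e^{jz}\partial U(x)f(z,g)$.
- **(F3)** $\|f(z,g)\|\le C_f(\sin\operatorname{Im}z)^{-2n}$.

We claim that the vectors $f(\pi i/2,e)$, $f\in\mathcal F$, are dense in $\mathcal H$. For $F\in\mathcal A$ and $v\in\mathcal H$ put
$$\Phi(w)=\int_GF(gw)\,U(g)^{-1}v\,d_Rg\qquad(w\in\Xi).$$
By (6) and the proof of (7), the integrand has an integrable majorant locally uniformly in $w$. So $\Phi$ is holomorphic. Right invariance of $d_Rg$ gives $\Phi(gw)=U(g)\Phi(w)$.

Define $f(z,\exp b)=\Phi(w_z\exp b)$. Equivariance gives (F1). Proposition 3 and (7) give (F3). For $x\in\mathfrak g_j$ we have, in $G_{\mathbb C}$,
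$$\exp(zh)\exp(sx)\exp b=\exp(se^{jz}x)\exp(zh)\exp b .$$
Since $\Phi$ is equivariant and $d\Phi$ is complex linear, this gives (F2). So $f\in\mathcal F$.

For $F=F_\ell$, Proposition 4 shows that $f(\pi i/2,e)=\Phi(w_*)$ converges weakly to $v$. This proves the claim.

**Step 2: a real structure.** For $f\in\mathcal F$ put $f^\sharp(z,g)=Jf(\pi i+\bar z,g)$. By (1), $J\partial U(x)J=(-1)^j\partial U(x)$ for $x\in\mathfrak g_j$. This sign cancels the factor $e^{j\pi i}$ in (F2), so $f^\sharp\in\mathcal F$. Thus $\sharp$ is an antilinear involution of $\mathcal F$, and its fixed points span $\mathcal F$ over $\mathbb C$.

**Step 3: boundary values.** Let $f=f^\sharp$ and $\varphi\in C_c^\infty(N_0,\mathbb R)$. Using left Haar measure, put
$$f_\varphi(z)=\int\varphi(g)f(z,g)\,dg .$$
By (F1) and (F2), $\partial_zf=D_hf$. Integration by parts gives $f_\varphi'=f_{-D_h\varphi}$. So all derivatives obey the same growth bound:
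$$\|f_\varphi^{(m)}(z)\|\le C_f\|D_h^m\varphi\|_{L^1}(\sin\operatorname{Im}z)^{-2n}.$$

Apply Taylor's formula of order $2n$, with integral remainder, along vertical segments starting on $\operatorname{Im}z=\pi/2$. For $t'$ between $t$ and $\pi/2$ we have $|t-t'|\le\frac\pi2\sin t'$. We obtain
$$\sup_{z\in\mathcal S}\|f_\varphi(z)\|\le C\sum_{m\le2n+1}\|D_h^m\varphi\|_{L^1}.$$
The same argument bounds $f_\varphi'$. Hence $f_\varphi$ extends continuously to $\overline{\mathcal S}$, and $\xi(\varphi)=f_\varphi(0)$ is an $\mathcal H$-valued distribution on $N_0$.

By (F1), $f_\varphi(s)=U(\exp sh)\xi(\varphi)$ for real $s$. Since $f=f^\sharp$, we have $f_\varphi(\pi i)=J\xi(\varphi)$. So $\xi(\varphi)\in V$ by (S1).

**Step 4: local covariance.** Let $x\in\mathfrak g_j$. As $\partial U(x)$ is closed, (F2) gives $\partial U(x)f_\varphi(z)=e^{-jz}f_{-D_x\varphi}(z)$. Letting $z\to0$, we get
$$\partial U(x)\xi(\varphi)=\xi(-D_x\varphi).$$
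Write $\varphi_g=\varphi(g^{-1}\,\cdot)$. It follows that $U(\exp(-sx))\xi(\varphi_{\exp sx})$ has derivative zero as long as the support stays in $N_0$.

Every $g$ near $e$ is a product $\exp(x_1)\exp(x_0)\exp(x_{-1})$ with small $x_j\in\mathfrak g_j$. So there is an open identity neighbourhood $N=N^{-1}$, depending only on $N_0$, such that
$$U(g)\xi(\varphi)=\xi(\varphi_g)\in V\qquad(g\in N,\ \varphi\in C_c^\infty(N,\mathbb R)).$$
In other words, $\xi(\varphi)\in V_N$ for these $\varphi$.

**Step 5: cyclicity.** Suppose $\langle v,V_N\rangle=0$, and let $f=f^\sharp$ and $\varphi\in C_c^\infty(N,\mathbb R)$. For small real $s$ we have $f_\varphi(s)=\xi(\varphi_{\exp sh})\in V_N$. So $\langle v,f_\varphi(z)\rangle$ vanishes on a boundary interval of $\mathcal S$, and hence identically.

Letting $\varphi$ tend to the Dirac measure at $e$ gives $\langle v,f(\pi i/2,e)\rangle=0$. By Steps 1 and 2, $v=0$. Thus $V_N$ is cyclic. It is standard because $V_N\subseteq V$. The neighbourhood $N$ was chosen independently of $(U,J)$. This proves Theorem A. $\blacksquare$

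**Proof of Corollary B.** We return to the original group $G$. Let $G^h_e$ be the identity component of the centralizer of $h$. It commutes with $J$ and with the modular group, so it preserves $V$.

Choose a compact neighbourhood $K$ of the base point of $G/G_e^h$, contained in the image of $N$, on which $gG_e^h\mapsto\operatorname{Ad}(g)h$ is injective. The image of $\partial K$ misses the ray $\mathbb R_{\ge0}h$, because $\operatorname{ad}(\operatorname{Ad}(g)h)$ always has spectral radius one. So this compact image misses a sufficiently narrow closed circular cone $\mathcal C$ around $h$.

Give $G$ the left-invariant cone field defined by $\mathcal C$. Then $W$ is the identity component of $\{g:\operatorname{Ad}(g^{-1})h\in\mathcal C^\circ\}$. By connectedness, $W^{-1}$ projects into $K$. Hence $W\subseteq G_e^hN^{-1}$.

Let $\mathsf H(\mathcal O)$ be the closed real span of the spaces $U(g)V_N$, $g\in\mathcal O$. Then (Iso) and (Cov) are clear, and (RS) follows from Theorem A. We have $\mathsf H(W)\subseteq V$ and $\exp(\mathbb Rh)W=W$. So $\mathsf H(W)=V$ by (S2). $\blacksquare$

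## 6. Proof of Theorem C

### 6.1. Geometric input

Let $M=G/H$ be irreducible and non-compactly causal, with base point $o$, decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak q$, and pointed generating closed convex cone $\mathcal C\subseteq\mathfrak q$. Then $\mathfrak g$ is simple, $\mathcal C^\circ$ contains an Euler element $h$, and $H=H_eH^h$ [MNÓ23, §4].

Let $P^\pm=G^h\exp\mathfrak g_{\pm1}$, and let $p^\pm$ be the base point of the flag manifold $G/P^\mp$. We use two classical facts; see [HÓ97, Ch. 5], [La94] and [HN95].

**(G1)** The set $S=\operatorname{Ad}(H\exp\mathcal C)$ is a closed subsemigroup of $\operatorname{Ad}(G)$, with $\{x:e^{\mathbb R_+\operatorname{ad}x}\subseteq S\}=\mathfrak h+\mathcal C$. If a future-directed causal curve runs from $gH$ to $g'H$, then $\operatorname{Ad}(g^{-1}g')\in S$.

**(G2)** The orbit $D^\pm=Hp^\pm$ is open, its closure lies in the cell $\exp(\mathfrak g_{\pm1})p^\pm$, and $\exp(\mp\mathcal C)D^\pm\subseteq D^\pm$.

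For $m=gH$ put $D_m^\pm=g\overline{D^\pm}$. If a future-directed causal curve runs from $m$ to $m'$, then
$$D_m^+\subseteq D_{m'}^+\quad\text{and}\quad D_m^-\supseteq D_{m'}^- .\tag{10}$$
Call two points *spacelike* if no causal curve joins them. By (10), for any $x^\pm\in G/P^\mp$,
$$x^\pm\in D_m^\pm\setminus D_{m'}^\pm\ \text{ for both signs}\quad\Longrightarrow\quad m,m'\text{ are spacelike}.\tag{11}$$

In §§6.2–6.4 we assume that a non-trivial net satisfying all five axioms is given, and put $V=\mathsf H(W)$. Then $k\ne0$, and $\ker U$ is discrete because $\mathfrak g$ is simple. Choose a non-empty open $\mathcal O$ and an identity neighbourhood $N$ with $N^{-1}\mathcal O\subseteq W$. Then $\mathsf H(\mathcal O)\subseteq V_N$, so $k$ is an Euler element by (S3).

By (RS) and (S2), the modular translates of $\mathsf H(\mathcal O)$ generate $V$ for every non-empty open $\mathcal O\subseteq W$. Hence
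$$\mathsf H(\exp(\mathbb Rk)\mathcal O)\supseteq V .\tag{12}$$

### 6.2. Locality makes the modular flow causal

The following argument adapts Borchers' timelike tube argument [Bo61], in the microlocal form used in [SW24].

**Lemma 5.** *If $\dim M\ge3$, then at every point of $W$ the vector field of $k$ lies in the closed future cone or the closed past cone.*

*Proof.* Suppose not. After a translation, $o\in W$ and the image of $k$ in $\mathfrak g/\mathfrak h=\mathfrak q$ lies outside $\mathcal C\cup-\mathcal C$.

Since $\mathfrak g$ is simple, there are $g_1,\dots,g_n$ arbitrarily close to $e$ such that the elements $k_j=\operatorname{Ad}(g_j)k$ form a basis of $\mathfrak g$. Choose them so that $o\in g_jW$ for all $j$, and so that the image of $k'=\frac1n\sum k_j$ still lies outside $\mathcal C\cup-\mathcal C$.

By separation, the image of $k'$ lies in a hyperplane of $\mathfrak q$ meeting $\mathcal C$ only in $0$. As $\dim\mathfrak q\ge3$, there is a plane $\Lambda=\mathbb Rk'+\mathbb Ru\subseteq\mathfrak g$ with $\Lambda\cap(\mathfrak h+\mathcal C)=\{0\}$. We claim that
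$$e^{\operatorname{ad}x}\notin S\cup S^{-1}\quad\text{for all sufficiently small }x\in\Lambda\setminus\{0\}.\tag{13}$$
Otherwise there are $x_i\to0$ in $\Lambda\setminus\{0\}$ with $e^{\operatorname{ad}x_i}\in S$ and $x_i/|x_i|\to x$. Taking limits of powers gives $e^{\mathbb R_+\operatorname{ad}x}\subseteq S$, contrary to (G1).

Let $\mathcal O\subseteq W\cap\bigcap_jg_jW$ be an open neighbourhood of $o$. For $\xi,\eta\in\mathsf H(\mathcal O)$ put $F(g)=\langle\eta,U(g)\xi\rangle$. Since $\xi\in U(g_j)V$, (S1) shows that $t\mapsto F(g\exp tk_j)$ extends holomorphically to $\mathcal S$, continuously and boundedly in $(g,t)$.

Consequently, every covector $\lambda$ in the analytic wave front set $\mathrm{WF}_A(F)$ satisfies $\lambda(k_j)\ge0$ for all $j$, where $k_j$ is viewed as a left-invariant vector field. To see this, take analytic coordinates in which $k_j=\partial/\partial x_1$ and shift the $x_1$-contour in the FBI transform.

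Now put $f=\operatorname{Im}F\circ\exp$. Recall that $\mathrm{WF}_A(\bar F)=-\mathrm{WF}_A(F)$ and that the $k_j$ form a basis. Use a Euclidean structure on $\mathfrak g$ in which $k',u$ are orthonormal. We obtain $c\in(0,1)$ and a ball about $0$, both independent of $\mathcal O,\xi,\eta$, over which
$$|\lambda(k')|\ge c|\lambda|\qquad\text{for all }\lambda\in\mathrm{WF}_A(f).\tag{14}$$

Write $x=sk'+x'$ with $x'\perp k'$. For small $\varepsilon>0$ and $\delta=c\varepsilon/4$, consider the compact sets
$$K_\beta=\{x:\ |s|\le\varepsilon,\ |x'-\delta u|\le\beta(\varepsilon^2-s^2)\},\qquad0\le\beta\le\delta/\varepsilon^2 .$$
They lie in the ball, and the largest one contains $0$. The set $K_0$ is a segment in $\Lambda\setminus\{0\}$ to which (13) applies. Since $S$ is closed, we can choose $\mathcal O$ so small that $\exp(x)\mathcal O$ and $\mathcal O$ are spacelike for all $x$ near $K_0$. By (L), $f$ vanishes near $K_0$.

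Suppose $0\in\operatorname{supp}f$. Let $\beta>0$ be minimal such that $K_\beta$ meets $\operatorname{supp}f$, and let $x^*$ be a common point. Then $x^*\notin K_0$. So
$$\phi=|x'-\delta u|-\beta(\varepsilon^2-s^2)$$
is smooth near $x^*$, and its restriction to $\operatorname{supp}f$ has a local minimum at $x^*$. The microlocal Holmgren theorem [Hö, Thm. 8.5.6] states that a non-zero $d\phi(x^*)$ then belongs to $\mathrm{WF}_A(f)$. But $|d\phi|\ge1$ and $|d\phi(k')|=2\beta|s|\le c/2$, contradicting (14).

Thus $\operatorname{Im}\langle\eta,\xi\rangle=f(0)=0$ for all $\xi,\eta\in\mathsf H(\mathcal O)$. So $\mathsf H(\mathcal O)$ and $i\mathsf H(\mathcal O)$ are real-orthogonal, and by (RS) their sum is $\mathcal H$. As $V\supseteq\mathsf H(\mathcal O)$ is standard, $V=\mathsf H(\mathcal O)$ and $\Delta_V=1$. This contradicts non-triviality. $\blacksquare$

### 6.3. Real rank at least two is impossible

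Suppose $\mathfrak g$ has real rank at least two. Then $\dim M\ge3$. By Lemma 5, the vector field of $k$ lies in one of the two cones throughout some non-empty open set $\mathcal O_0\subseteq W$. Replacing $(\mathcal C,h)$ by $(-\mathcal C,-h)$ if necessary, we may assume it is the future cone. By (10),
$$\exp(\mp tk)D_m^\pm\subseteq D_m^\pm\qquad(m\in\mathcal O_0,\ t\ge0).$$

Shrink $\mathcal O_0$ so that there are points $y^\pm$ lying in $D_m^\pm$ for all $m\in\mathcal O_0$. The limits
$$x^\pm=\lim_{t\to\infty}\exp(\mp tk)y^\pm$$
exist, because $\operatorname{ad}k$ is diagonalizable over $\mathbb R$ and the flag manifolds embed equivariantly in Grassmannians of $\mathfrak g$. These limits are fixed by $\exp(\mathbb Rk)$, and they lie in $D_m^\pm$ for all $m\in\mathcal O_0$.

The set $\{g^{-1}x^-:gH\in\mathcal O_0\}$ is open and contained in $\overline{D^-}$, so it meets $D^-=Hp^-$. Hence $x^-=gp^-$ for some $g$ with $gH\in\mathcal O_0$. By (G2), $x^+\in g\exp(\mathfrak g_1)p^+$. Since $\exp\mathfrak g_1$ fixes $p^-$, the pair $(x^+,x^-)$ is a $G$-translate of $(p^+,p^-)$.

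After translating $W$, $k$ and $\mathcal O_0$, we may therefore assume $x^\pm=p^\pm$. Then $k\in\mathfrak g_0$. The open set $\mathcal O_1=\exp(\mathbb Rk)\mathcal O_0$ satisfies
$$\mathsf H(\mathcal O_1)\supseteq V,\qquad p^\pm\in D_m^\pm\quad(m\in\mathcal O_1),\tag{15}$$
where the first statement is (12).

Choose a maximal abelian $\operatorname{ad}$-diagonalizable subspace $\mathfrak a$ containing $h$ and $k$. Let $\mathcal W$ be its Weyl group, with representatives chosen in $G$, and put
$$\mathcal W_*=\{\sigma\in\mathcal W:\sigma h\ne h\}.$$
The points $\sigma p^\pm$ are fixed by $\exp\mathfrak a$. The only $\exp(\mathbb Rh)$-fixed point of the cell $\exp(\mathfrak g_{\pm1})p^\pm$ is $p^\pm$. Moreover, $\sigma p^\pm=p^\pm$ forces $\sigma h\in(h+\mathfrak g_{\mp1})\cap\mathfrak a=\{h\}$. By (G2), therefore, $\sigma p^\pm\notin D_o^\pm$ for all $\sigma\in\mathcal W_*$.

It follows that the set
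$$\mathcal O_2=\{m\in M:\ \sigma p^+\notin D_m^+\text{ and }\sigma p^-\notin D_m^-\text{ for all }\sigma\in\mathcal W_*\}$$
contains $o$. It is open and invariant under $\exp\mathfrak a$.

Let $\sigma\in\mathcal W_*$. By (11) and (15), $\mathcal O_2$ is spacelike to $\sigma\mathcal O_1$. So (L) gives
$$\mathsf H(\mathcal O_2)\subseteq U(\sigma)V' .$$
The right side has modular group $U(\exp(-t\,\sigma k))$. This group preserves the cyclic subspace on the left, so equality holds by (S2). Since $\ker U$ is discrete, $\sigma k$ is the same element for all $\sigma\in\mathcal W_*$.

The Weyl group acts irreducibly on $\mathfrak a$. So the orbit $\mathcal Wh$ spans $\mathfrak a$ and sums to zero, and it has at least $\dim\mathfrak a+1\ge3$ elements. Thus $|\mathcal W_*|\ge\frac23|\mathcal W|$. But $\mathcal W_*$ lies in a single coset of the stabilizer of $k$. That stabilizer must be all of $\mathcal W$, so $k=0$. This is a contradiction.

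### 6.4. Real rank one

The root system $BC_1$ has no Euler element, so now $\mathfrak g\cong\mathfrak{so}_{1,d}(\mathbb R)$ with $d\ge2$. By [MNÓ23, §§4.2–4.4], $M$ covers $\mathrm{dS}^d$, and the fibres are the orbits of the centre $Z(G)$. For $d\ge3$, de Sitter space is simply connected, so $M=\mathrm{dS}^d$.

Let $d=2$, and suppose that some $z\in Z(G)$ acts as a non-trivial deck transformation. After conjugation, the Euler element $k$ generates the boosts in the $(x_0,x_1)$-plane.

The six components of $\{|x_0|\ne|x_1|\}\subseteq\mathrm{dS}^2$ are simply connected and boost-invariant, and their union is dense. A causal curve with both ends in one component stays in it, because $x_0\pm x_1$ are monotone along causal curves.

Let $R\subseteq M$ be a sheet over one of these components that meets $W$. Then $R$ and $zR$ are spacelike, and $\mathsf H(R)\supseteq V$ by (12). So (L) gives $U(z)V\subseteq V'$. Since $z$ is central, (S2) gives equality. Comparing modular operators yields $\Delta_V=\Delta_V^{-1}$, contradicting non-triviality. Hence $M=\mathrm{dS}^2$.

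### 6.5. Existence on de Sitter space

This direction is known [BM96, BGL02], and we recall a short construction. Let $\mathfrak A$ be the vacuum net of the free massive scalar field on $\mathbb R^{1,d}$. For open $\mathcal O\subseteq\mathrm{dS}^d=\{x^2=-1\}$ put $\mathcal M(\mathcal O)=\mathfrak A(\mathbb R_{>0}\mathcal O)$.

Isotony, covariance, invariance of the vacuum and the Reeh–Schlieder property are inherited from $\mathfrak A$. Spacelike points $x,y\in\mathrm{dS}^d$ satisfy $x\cdot y>-1$. Hence $(ax-by)^2<0$ for all $a,b>0$, which gives (L). The cone over the de Sitter wedge $\{x_1>|x_0|\}$ is the Rindler wedge. So (BW) is the Bisognano–Wichmann theorem [BW75], and the modular group is non-trivial.

Finally, any net of von Neumann algebras satisfying the axioms yields a net of real subspaces with the same modular operator. So the non-existence results apply to such nets as well. This proves Theorem C. $\blacksquare$

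## References

- [BGL02] R. Brunetti, D. Guido, R. Longo, *Modular localization and Wigner particles*, Rev. Math. Phys. 14 (2002).
- [BM96] J. Bros, U. Moschella, *Two-point functions and quantum fields in de Sitter universe*, Rev. Math. Phys. 8 (1996).
- [BN25] D. Beltiţă, K.-H. Neeb, *Crowned Lie groups and nets of real subspaces*, arXiv:2506.16422.
- [Bo61] H.-J. Borchers, *Über die Vollständigkeit lorentzinvarianter Felder in einer zeitartigen Röhre*, Nuovo Cimento 19 (1961).
- [BW75] J. Bisognano, E. Wichmann, *On the duality condition for a Hermitian scalar field*, J. Math. Phys. 16 (1975).
- [De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, 2012.
- [EO73] J.-P. Eckmann, K. Osterwalder, *An application of Tomita's theory of modular Hilbert algebras: duality for free Bose fields*, J. Funct. Anal. 13 (1973).
- [FNÓ23] J. Frahm, K.-H. Neeb, G. Ólafsson, *Nets of standard subspaces on non-compactly causal symmetric spaces*, arXiv:2303.10065.
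- [HN95] J. Hilgert, K.-H. Neeb, *Compression semigroups of open orbits on real flag manifolds*, Monatsh. Math. 119 (1995).
- [HÓ97] J. Hilgert, G. Ólafsson, *Causal Symmetric Spaces*, Academic Press, 1997.
- [Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
- [HW68] L. Hörmander, J. Wermer, *Uniform approximation on compact sets in $\mathbb C^n$*, Math. Scand. 23 (1968).
- [KS04] B. Krötz, R. Stanton, *Holomorphic extensions of representations I*, Ann. of Math. 159 (2004).
- [La94] J. Lawson, *Polar and Ol'shanskii decompositions*, J. Reine Angew. Math. 448 (1994).
- [Lo08] R. Longo, *Real Hilbert subspaces, modular theory, SL(2,R) and CFT*, in: Von Neumann Algebras in Sibiu, Theta, 2008.
- [MN24] V. Morinelli, K.-H. Neeb, *From local nets to Euler elements*, arXiv:2312.12182.
- [MNÓ23] V. Morinelli, K.-H. Neeb, G. Ólafsson, *From Euler elements and 3-gradings to non-compactly causal symmetric spaces*, arXiv:2207.14034.
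- [MNÓ26] V. Morinelli, K.-H. Neeb, G. Ólafsson, *Orthogonal pairs of Euler elements II*, arXiv:2603.26390.
- [Na62] R. Narasimhan, *The Levi problem for complex spaces II*, Math. Ann. 146 (1962).
- [Ne25] K.-H. Neeb, *Nets of real subspaces on homogeneous spaces and Algebraic Quantum Field Theory*, arXiv:2511.09360.
- [NØÓ21] K.-H. Neeb, B. Ørsted, G. Ólafsson, *Standard subspaces of Hilbert spaces of holomorphic functions on tube domains*, Comm. Math. Phys. 386 (2021).
- [Si24] T. Simon, *Polynomial growth of holomorphic extensions of orbit maps of K-finite vectors at the boundary of the crown*, preprint, 2024.
- [SW24] A. Strohmaier, E. Witten, *The timelike tube theorem in curved spacetime*, Comm. Math. Phys. 405 (2024).
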